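\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjectureA}{Conjecture A}
\newtheorem*{conjectureB}{Conjecture B}
\newtheorem*{conjectureC}{Conjecture C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\corank}{corank}
\newcommand{\dual}{\mathrm{dual}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
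\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}

\begin{document}

\title{Fine Selmer Groups, Heegner points and a Reciprocity Law modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_\infty$ be the anticyclotomic $\Zp$-extension of an imaginary quadratic field $K$, and let $E/\Q$ be an elliptic curve whose bad primes split in $K$. Matar proved that a finiteness conjecture for the fine Selmer group of $E$ over $K_\infty$ is equivalent to two conjectures on Heegner points modulo $p$, and he computed the rank and $\mu$-invariant of the Selmer group. We give short proofs of these theorems, under slightly weaker hypotheses. The descent is reduced to one identity, obtained from a single auxiliary prime and valid for both types of good reduction at $p$. In the supersingular case a Frobenius congruence between consecutive Heegner points replaces the theory of plus and minus subgroups.
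\end{abstract}

\maketitle

\section{Introduction}

Fix an elliptic curve $E/\Q$ of conductor $N$, a modular parametrization $\pi: X_0(N)\to E$ with $\pi(\infty)=0$, and a prime $p\geq 5$. Fix also an imaginary quadratic field $K$, of class number $h_K$ and discriminant $d_K\neq -3,-4$. The following conditions, denoted $(*)$, are in force throughout.
\begin{enumerate}[(i)]
\item Each prime factor of $N$ is split in $K$.
\item The integer $Nd_Kh_K\varphi(Nd_K)$ is prime to $p$.
\item The Galois representation on $E[p]$ has image $GL_2(\Fp)$.
\item The number of geometrically connected components of $\ker(\pi_*:J_0(N)\to E)$ is prime to $p$.
\end{enumerate}

Write $K_\infty=\bigcup K_n$ for the anticyclotomic $\Zp$-extension of $K$, with $[K_n:K]=p^n$. Put $\Gamma=\Gal(K_\infty/K)$, $\Lambda=\Zp[[\Gamma]]$ and $\Lb=\Fp[[\Gamma]]$. The Heegner points $\alpha_n\in E(K_n)$, recalled in section 2, generate a $\Gamma$-submodule $\cP$ of $E(K_\infty)/p$. For a prime $\fp$ of $K_\infty$ over $p$, let $\cP_\fp$ be the image of $\cP$ in $E(K_{\infty,\fp})/p$, where $K_{\infty,\fp}$ is the union of the completions of the $K_n$. It is the sum of the submodules $\cP_\fp^{\rm even}$ and $\cP_\fp^{\rm odd}$ generated by the $\alpha_{2n}$ and by the $\alpha_{2n+1}$.

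Matar \cite{Matar2} formulated three conjectures, which for our $E$, $K$ and $p$ read as follows. The second is an anticyclotomic counterpart of a conjecture of Coates and Sujatha \cite{CS}.

\begin{conjectureA}
If $p$ is supersingular for $E$ and split in $K$, then $\corank_{\Lb}\cP\geq 2$.
\end{conjectureA}

\begin{conjectureB}
The dual of the fine Selmer group $R_{p^\infty}(E/K_\infty)$ is a finitely generated $\Zp$-module.
\end{conjectureB}

\begin{conjectureC}\leavevmode
\begin{enumerate}[(i)]
\item If $p$ is ordinary for $E$, then $\cP_\fp$ is infinite for some $\fp\mid p$.
\item If $p$ is supersingular for $E$ and split in $K$, then for some $\fp\mid p$ both $\cP_\fp^{\rm even}$ and $\cP_\fp^{\rm odd}$ are infinite.
\end{enumerate}
\end{conjectureC}

The main result of \cite{Matar2} (theorems 3.2 and 3.3 there) is their equivalence.

\begin{theorem*}
Assume $(*)$.
\begin{enumerate}[(a)]
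\item For $p$ ordinary, conjecture B is equivalent to conjecture C(i).
\item For $p$ supersingular and split in $K$, conjectures A, B and C(ii) are equivalent.
\end{enumerate}
\end{theorem*}

It is accompanied by a result on the full Selmer group (theorem 3.4 there).

\begin{theorem*}
Assume $(*)$ and let $X=\Sel_{p^\infty}(E/K_\infty)^{\dual}$.
\begin{enumerate}[(a)]
\item For $p$ ordinary, $X$ has $\Lambda$-rank one and $\mu(X)=0$.
\item For $p$ supersingular and split in $K$, conjecture C(ii) implies that $X$ has $\Lambda$-rank two and $\mu(X)=0$.
\end{enumerate}
\end{theorem*}

We give new proofs of both theorems. In the ordinary case \cite{Matar2} also assumes $a_p\not\equiv 1 \pmod p$, and $a_p\not\equiv 2$ or $a_p\not\equiv -1\pmod p$ according as $p$ is split or inert. We do not need these assumptions. The values of the ranks go back to Bertolini \cite{Bertolini} and \c{C}iperiani \cite{Ciperiani}.

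The original proof passes to inverse limits of Selmer groups by two control theorems. It bounds these limits by the descent of \cite{Matar1}, which uses Kolyvagin classes attached to products of two primes and is carried out separately for the two reduction types. For supersingular $p$ it also needs Kobayashi's plus and minus groups \cite{Kobayashi1}, a theorem of Iovita and Pollack \cite{IP} about them, and the work of Cornut and Vatsal \cite{CV} to treat each parity of $n$. We replace all of this by two observations.

The first is that one auxiliary prime suffices. Over $K$, a class attached to one prime controls only one eigenspace of complex conjugation $\tau$. In the tower, $\Lb$ has a uniformizer $T$ which anticommutes with $\tau$, so one can pass between the two eigenspaces at the cost of one power of $T$. The result (theorem \ref{descent}) says that a nearly free $\tau$-stable cyclic module of Selmer classes over $K_n$ nearly contains $\alpha_n$. So if conjecture B fails, the fine Selmer group contains $\cP$ up to finite index.

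The second is that, for split $p$, the point $\alpha_n$ is congruent modulo $p$ to the Frobenius image of $\alpha_{n+1}$. For supersingular $p$ this prevents $\cP_\fp$ from having corank one (proposition \ref{local}). That single fact shows that both parities contribute and that their contributions are independent.

Apart from standard facts on complex multiplication, formal groups and Galois cohomology, the first theorem uses only Cornut's theorem that $\cP$ is infinite, on which the original proof also depends. The second uses in addition Mazur's control theorem. No result of \cite{Matar1} or \cite{Matar2} is assumed.

The cohomology class in section 2.2 is Kolyvagin's \cite{Kolyvagin}, and the computations with it follow Gross \cite{Gross}. Our descent is in the spirit of the descent for non-quadratic ring class characters in \cite{BD} and \cite{Nekovar}, and working over $\Lb$ with Cornut's theorem is the idea of \cite{Matar1}. The congruence in section 2.3 is an instance of the theory of the canonical subgroup \cite{Katz}. Such congruences were used for Heegner points at supersingular primes by Kobayashi \cite{Kobayashi2}, and trace estimates for formal groups in the cyclotomic tower go back to Hazewinkel \cite{Hazewinkel}.

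We do not prove the conjectures themselves. For split $p$, Hatley and Lei \cite{HL} obtain vanishing theorems for anticyclotomic $\mu$-invariants from a theorem of Hsieh \cite{Hsieh} and a divisibility in a main conjecture. The note \cite{Matar3} announces conjecture B under the hypotheses of \cite{Matar2} by adapting the descent of \cite{Matar1}. Its key step takes fine Selmer classes to be locally trivial at an auxiliary prime not dividing $Np$, which we have not been able to verify. Neither work is used here.

\section{Definitions and Preliminary Results}

\subsection{Definitions}

Choose an ideal $\cN$ with $\cO_K/\cN\cong\Z/N\Z$. For $m$ prime to $Nd_K$, let $\cO_m$ be the order of conductor $m$ and $K[m]$ its ring class field. The isogeny $\C/\cO_m\to\C/(\cN\cap\cO_m)^{-1}$ defines a point $x[m]\in X_0(N)(K[m])$, and we put $\alpha[m]=\pi(x[m])$. Since $p\nmid h_K$, the primes over $p$ are totally ramified in $K_\infty/K$, and $\Delta=\Gal(K[p^\infty]/K_\infty)$ restricts isomorphically onto $\Gal(K[p^{n+1}]/K_n)$ for all $n\geq0$. Set
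$$\alpha_n=\sum_{\delta\in\Delta}\delta\,\alpha[p^{n+1}]\in E(K_n).$$

We use the usual Hecke relations (see \cite{PR} section 3, \cite{Gross} prop.~3.7 and \cite{Nekovar} section 4). For $n\geq 0$,
\begin{equation}\label{ptrace}
\Tr_{K_{n+2}/K_{n+1}}\alpha_{n+2}=a_p\alpha_{n+1}-\alpha_n .
\end{equation}
If $m=p^{n+1}$ and $\ell\nmid Np$ is inert in $K$, then for every prime $\fl$ of $\overline\Q$ over $\ell$,
\begin{equation}\label{ltrace}
\Tr_{K[m\ell]/K[m]}\alpha[m\ell]=a_\ell\,\alpha[m],\qquad \alpha[m\ell]\equiv\Fr\alpha[m]\pmod{\fl},
\end{equation}
where $\Fr$ is the $\ell$-power Frobenius. We also use the following.

\begin{theorem}[\cite{Cornut} theorem B]\label{cornut}
Under $(*)$, the Galois conjugates of the points $\alpha_n$ span an infinite dimensional subspace of $E(K_\infty)/p$. That is, $\cP$ is infinite.
\end{theorem}

Let $\tau$ be a complex conjugation and $\gamma$ a topological generator of $\Gamma$. We take
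$$T=\gamma-\gamma^{-1}$$
as uniformizer of $\Lb$, so that $\tau T=-T\tau$. In $\Lb$ the element $T^{p^n}$ is a unit multiple of $\gamma^{p^n}-1$. Put $G_n=\Gal(K_n/K)$ and $R_n=\Fp[G_n]=\Lb/T^{p^n}$. Dimensions are over $\Fp$ and coranks are over $\Lb$.

We call a $\Lb$-module a \emph{line} if it is isomorphic to $\Lb^{\dual}\cong\Fp((T))/\Fp[[T]]$. The proper submodules of a line $D$ are the cyclic modules $D[T^k]$, of dimension $k$, so they form a chain. A discrete module $V$ with $V[T]$ finite is the direct sum of a finite module and $r$ lines, where $r$ is its corank. For large $c$ the submodule $T^cV$ is the sum of these lines.

Let $S$ be the set of primes of $K$ dividing $Np$. For $0\leq n\leq\infty$, let $S_n$ be the set of primes of $K_n$ over $S$, and $G_S(K_n)$ the Galois group of the maximal extension of $K_n$ unramified outside $S_n$. A prime which is split in $K/\Q$ is finitely decomposed in $K_\infty$ (\cite{Brink} theorem 2), so $S_\infty$ is finite. Put
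$$H_n=H^1(G_S(K_n),E[p]),\qquad H=H_\infty .$$
The group $SL_2(\Fp)$ is perfect and $K_\infty/\Q$ is metabelian, so the image of $G_{K_\infty}$ in $GL_2(\Fp)$ contains $SL_2(\Fp)$. Hence $E(K_\infty)[p]=0$, which gives
$$H_n=H[T^{p^n}],\qquad H=H^1(G_S(K_\infty),E[p^\infty])[p].$$
For finite $n$ the group $H_n$ is finite, so the above structure theory applies to all subquotients of $H$. The Selmer groups $\Sel_p(E/K_n)=\Sel_{p^\infty}(E/K_n)[p]$ lie in $H$, and so does $\cP$ by the Kummer map. The module $\cP_\fp$ is the image of $\cP$ in $H^1(K_{\infty,\fp},E[p])$.

The fine Selmer group is defined by the exact sequence
$$0\longrightarrow R_{p^\infty}(E/K_\infty)\longrightarrow H^1(G_S(K_\infty),E[p^\infty])\longrightarrow\bigoplus_{w\in S_\infty}H^1(K_{\infty,w},E[p^\infty]).$$
Let $\cR\subseteq H$ be its $p$-torsion. This is a $\tau$-stable submodule, and \emph{conjecture B says that $\cR$ is finite}.

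We say that $x\in H_n$ \emph{vanishes at} $v$ if its image in $H^1(K_{n,v},E[p])$ is zero. Put $c_0=4\,\#S_\infty$.

\begin{lemma}\label{bounds}
Let $0\leq n\leq\infty$.
\begin{enumerate}[(a)]
\item The elements of $T^{c_0}H_n$ vanish at all primes dividing $N$.
\item The elements of $T^{c_0}(\cR\cap H_n)$ vanish at all primes of $S_n$. In particular they belong to $\Sel_p(E/K_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may suppose that $n$ is finite. A $\Lb$-module of dimension at most $c_0$ is killed by $T^{c_0}$, so it is enough to bound the dimension of each local image by $4$. For $v\nmid p$, local duality and the local Euler characteristic formula give $\dim H^1(K_{n,v},E[p])=2\dim E(K_{n,v})[p]\leq4$. This proves (a). For $w\in S_\infty$ over $v$, the image of $\cR\cap H_n$ at $v$ lies in the kernel of the composite
$$H^1(K_{n,v},E[p])\longrightarrow H^1(K_{\infty,w},E[p])\longrightarrow H^1(K_{\infty,w},E[p^\infty]).$$
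The first map has as kernel the $H^1$ of a procyclic group acting on $E(K_{\infty,w})[p]$, and the second has kernel $E(K_{\infty,w})[p^\infty]/p$. Both kernels have dimension at most $2$, which proves (b).
\end{proof}

\begin{lemma}\label{lines}
A $\tau$-stable submodule $V\subseteq H$ of corank $r$ contains a direct sum of $r$ lines, each of them $\tau$-stable.
\end{lemma}

\begin{proof}
Replacing $V$ by $T^cV$, we may assume that $TV=V$. Then $V[T]$ has a basis of $r$ eigenvectors for $\tau$. Since $\tau T=-T\tau$, every eigenvector in $V$ is the image under $T$ of an eigenvector in $V$ of the opposite sign. So each basis vector $s_1$ starts a sequence of eigenvectors with $Ts_{k+1}=s_k$, and $\bigcup_k\Lb s_k$ is a $\tau$-stable line with $T$-torsion $\Fp s_1$. The sum of these lines is direct because the sum of their $T$-torsion submodules is.
\end{proof}

\subsection{A Reciprocity Law}

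In this section $n$ is finite, and $\alpha_n$ also denotes its Kummer class in $H_n$. An \emph{eigenform} of sign $\pm$ is a linear map $a:H_n\to\Fp$ with $a\circ\tau=\pm a$.

\begin{proposition}\label{reciprocity}
Let $s\in\Sel_p(E/K_n)$ vanish at the primes dividing $N$. If $a$ and $b$ are eigenforms of opposite signs, then
$$\sum_{g\in G_n}\bigl(a(gs)\,b(g\alpha_n)+b(gs)\,a(g\alpha_n)\bigr)=0.$$
\end{proposition}

\begin{proof}
By symmetry we may give $a$ the sign $+$. Choose a basis $e_+,e_-$ of $E[p]$ with $\tau e_\pm=\pm e_\pm$.

\emph{The auxiliary prime.} Let $L=K_n(E[p])$. Each $x\in H_n$ restricts to a homomorphism $G_L\to E[p]$. This restriction determines $x$, since $-1\in\Gal(L/K_n)$ forces $H^1(L/K_n,E[p])=0$. The image of the evaluation map
$$G_L\longrightarrow\Hom(H_n,E[p])=H_n^{\dual}\otimes E[p]$$
is stable under $SL_2(\Fp)$, which acts absolutely irreducibly on the second factor. So the image is $V\otimes E[p]$ for a subspace $V\subseteq H_n^{\dual}$. No nonzero $x$ is killed by all of $V$, and therefore evaluation is surjective.

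Choose $\rho\in G_L$ with $x(\rho)=\frac12(a(x)e_++b(x)e_-)$ for all $x$, and put $\phi=\tau\rho$. Then $\phi^2=(\tau\rho\tau)\rho$ and $x(\tau\rho\tau)=\tau\bigl((\tau x)(\rho)\bigr)=x(\rho)$. Hence
\begin{equation}\label{frobenius}
x(\phi^2)=a(x)e_++b(x)e_-\qquad(x\in H_n).
\end{equation}
As $H_n$ is finite, the Chebotarev theorem lets us alter $\phi$ inside $\tau G_L$, keeping (\ref{frobenius}), so that it is a Frobenius element at a prime $\fl$ of $\overline\Q$ over some $\ell\nmid Npd_K$. Then $\ell$ is inert in $K$, and $\ell\cO_K$ splits completely in $K_n$. Since $\phi$ acts on $E[p]$ as $\tau$, both $\ell+1$ and $a_\ell$ are divisible by $p$.

\emph{The cohomology class.} The field $K[\ell]$ has degree $h_K(\ell+1)$ over $K$, so it contains an extension $K'/K$ of degree $p$. This is unramified outside $\ell$, and it is totally ramified at $\ell$ because $p\nmid h_K$. Let $M=K_nK'$, so that $\Gal(M/K)=G_n\times\langle\sigma\rangle$ with $\sigma$ a generator of $\Gal(M/K_n)$. With $m=p^{n+1}$, put
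$$z=\Tr_{K[m\ell]/M}\alpha[m\ell]-\frac{a_\ell}{p}\,\alpha_n\in E(M).$$
By (\ref{ltrace}) we have $\Tr_{M/K_n}z=0$. So $\sigma\mapsto z$ defines a cocycle on $\langle\sigma\rangle$, and by inflation a class $d\in H^1(K_n,E)[p]$. For $g\in G_n$, the class $gd$ is given by $\sigma\mapsto gz$. At a prime not dividing $N\ell$, the class $d$ is unramified and $E$ has good reduction, so $d$ is locally zero (\cite{Milne} prop.~I.3.8).

The restriction map $\Gal(K[m\ell]/M)\to\Gal(K[m]/K_n)$ is surjective, with kernel of order $(\ell+1)/p$. So the congruence in (\ref{ltrace}) gives
\begin{equation}\label{zreduction}
gz\equiv\Bigl(\frac{\ell+1}{p}\Fr-\frac{a_\ell}{p}\Bigr)g\alpha_n\pmod{\fl}.
\end{equation}
Choose $Q\in E(\overline\Q)$ with $pQ=g\alpha_n$. The right side of (\ref{zreduction}) is the reduction $\tilde Q$ acted on by $(\ell+1)\Fr-a_\ell$. Since $\Fr^2-a_\ell\Fr+\ell=0$,
$$\Fr\bigl((\ell+1)\Fr-a_\ell\bigr)\tilde Q=\ell\,(\Fr^2-1)\tilde Q.$$
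Here $(\Fr^2-1)\tilde Q$ is the reduction of $(g\alpha_n)(\phi^2)\in E[p]$. As $\ell\equiv-1\pmod p$, it follows that $gz$ has the same reduction as the $p$-torsion point
\begin{equation}\label{tg}
t_g=-\tau\bigl((g\alpha_n)(\phi^2)\bigr)=-a(g\alpha_n)e_++b(g\alpha_n)e_- .
\end{equation}

\emph{The local pairings.} Let $v$ be the prime of $K_n$ under $\fl$ and put $k=K_{n,v}$. The Galois group of $k$ acts trivially on $E[p]$ and $\mu_p$. Define characters $\chi,\chi':G_k\to\Fp$ as follows: $\chi$ is unramified with $\chi(\phi^2)=1$, and $\chi'$ cuts out $M_\fl$ with $\chi'(\sigma)=1$. The class $gs$ is unramified at $v$, so it restricts to $\chi\cdot(gs)(\phi^2)$. The kernel of reduction on $E(M_\fl)$ is uniquely $p$-divisible, so the restriction of $gd$ depends only on the reduction of $gz$. It is therefore the image of $\chi'\cdot t_g\in H^1(k,E[p])$. The local Tate pairing is the cup product formed with the Weil pairing, so
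$$\langle gs,gd\rangle_v=u\cdot\det\bigl((gs)(\phi^2),\,t_g\bigr),$$
where the determinant is taken in the basis $e_+,e_-$ and $u\in\Fp$ is independent of $g$. We have $u\neq0$, because $\chi\cup\chi'\neq0$ for an unramified and a ramified character of order $p$.

The primes of $K_n$ over $\ell$ are the $p^n$ primes $g^{-1}v$, and $\langle s,d\rangle_{g^{-1}v}=\langle gs,gd\rangle_v$. At every other prime, $s$ or $d$ is locally zero. The sum of all the local pairings is zero by the reciprocity law for the Brauer group (\cite{NSW} th.~8.1.17). Thus $\sum_g\det((gs)(\phi^2),t_g)=0$, and by (\ref{frobenius}) and (\ref{tg}) this is the required identity.
\end{proof}

\begin{theorem}\label{descent}
Let $W$ be a cyclic $\tau$-stable $R_n$-submodule of $\Sel_p(E/K_n)$ whose elements vanish at the primes dividing $N$. If $\dim W=p^n-c$, then $T^{c+1}\alpha_n\in W$.
\end{theorem}

\begin{proof}
If $W=0$ then $T^{c+1}=0$ in $R_n$, so assume $W\neq0$. Choose an eigenform $a$ which is nonzero on $W[T]$, the unique minimal submodule of $W$. Define
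$$\theta:W\longrightarrow R_n,\qquad\theta(s)=\sum_{g\in G_n}a(gs)\,g .$$
We have $\theta(hs)=h^{-1}\theta(s)$ for $h\in G_n$. So the kernel of $\theta$ is a submodule on which $a$ vanishes, and hence is zero. It follows that $\theta(TW)$ is an ideal of dimension $p^n-c-1$. Thus $\theta(Ts)=T^{c+1}$ for some $s\in W$.

Let $b$ be an eigenform vanishing on $W$. If its sign is opposite to that of $a$, apply proposition \ref{reciprocity} to $a$, $b$ and $Ts$. If not, apply it to $a\circ T$, $b$ and $s$, noting that $a\circ T$ and $a$ have opposite signs. In both cases we get
$$0=\sum_{g\in G_n}a(gTs)\,b(g\alpha_n)=b\bigl(\theta(Ts)\alpha_n\bigr)=b(T^{c+1}\alpha_n).$$
Since $W$ is $\tau$-stable, it is the common kernel of these eigenforms $b$.
\end{proof}

\begin{corollary}\label{absorb}
Let $D\subseteq H$ be a $\tau$-stable line. Suppose that there is a $c$ such that $T^c(D\cap H_n)\subseteq\Sel_p(E/K_n)$ for all finite $n$. Then $T^{c+c_0+1}\cP\subseteq D$.
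\end{corollary}

\begin{proof}
The module $D\cap H_n=D[T^{p^n}]$ is cyclic of dimension $p^n$. By lemma \ref{bounds}(a), the theorem applies to $W=T^{c+c_0}(D\cap H_n)$, which has dimension at least $p^n-c-c_0$. Hence $T^{c+c_0+1}\alpha_n\in D$ for every $n$.
\end{proof}

\subsection{Heegner Points at a Supersingular Prime}

In this section $p$ splits in $K$. We also write $E$ for the smooth model of $E$ over $\Zp$. If $B$ is an $\Fp$-algebra, the $p$-th power map of $B$ induces on $E(B)$ the Frobenius endomorphism $F$ of $E_{/\Fp}$.

\begin{lemma}\label{congruence}
For any embedding $\overline\Q\hookrightarrow\overline\Q_p$ and any $n\geq0$, we have $\alpha_n=F\alpha_{n+1}$ in $E(\overline\Z_p/p)$.
\end{lemma}

\begin{proof}
Let $m=p^{n+1}$. The $p$-isogeny $C=\C/\cO_{pm}\to\C/\cO_m$ carries the level structure of $x[pm]$ to that of $x[m]$. Since $p$ splits, $C$ has good ordinary reduction over $\overline\Z_p$. Its Tate module is
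$$\cO_{pm}\otimes\Zp=\{(u,u')\in\Zp\times\Zp:\ u\equiv u'\bmod pm\}.$$
The Tate module of the connected part of $C[p^\infty]$ is a saturated rank one submodule stable under $\cO_{pm}$, so it is generated by $(pm,0)$ or by $(0,pm)$. Hence the connected part of $C[p]$ is generated by the class of $(m,0)$ or of $(0,m)$. Both lie in $\cO_m\otimes\Zp$, so this connected part is the kernel $\cO_m/\cO_{pm}$ of our isogeny.

Over $\overline\Z_p/p$, the kernel of the relative Frobenius of $C$ lies in the connected part of $C[p]$ and has the same rank $p$. So the two coincide, and $x[m]$ is the Frobenius image of $x[pm]$ in $X_0(N)(\overline\Z_p/p)$. By the N\'eron property $\pi$ extends to the smooth model of $X_0(N)$ over $\Zp$, and its reduction commutes with Frobenius. Therefore $\alpha[m]=F\alpha[pm]$ in $E(\overline\Z_p/p)$. This holds for every embedding, hence for all Galois conjugates of the pair of points. Summing over $\Delta$ gives the lemma.
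\end{proof}

\begin{proposition}\label{local}
If $p$ is supersingular for $E$ and split in $K$, then $\corank\cP_\fp\neq1$ for each $\fp\mid p$.
\end{proposition}

\begin{proof}
Fix an embedding inducing $\fp$. For $0\leq j\leq\infty$, let $U_j=\Qp^{\rm ur}(\mu_{p^{j+1}})$ and let $A_j$ be its valuation ring. The extension $K_{\infty,\fp}/\Qp$ is totally ramified with group $\Gamma$. By the local Kronecker--Weber theorem it lies in $U_\infty$, and restriction identifies $\Gal(U_\infty/U_0)$ with $\Gamma$ and $\Gal(U_\infty/U_j)$ with $\Gamma^{p^j}$.

The nonzero points of $E[p]$ lie in the formal group $\hat E$ and have valuation $1/(p^2-1)$, which is not in the value group $\frac1{p-1}\Z[1/p]$ of $U_\infty$. So $E(U_\infty)[p]=0$. Consequently, if $z\in E(U_\infty)$ and $pz$ is rational over some subfield containing $\Qp$, then so is $z$.

The ring $A_{j+1}$ has an $A_j$-basis $1,\zeta,\dots,\zeta^{p-1}$, where $\zeta$ has order $p^{j+2}$. So $p$-th powers in $A_{j+1}/p$ lie in $A_j/p$, and $\Tr A_{j+1}=pA_j$. Reduction $E(A_j)\to E(A_j/p)$ is surjective, and the formal logarithm identifies its kernel $\hat E(pA_j)$ with $pA_j$. We obtain
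\begin{equation}\label{twofacts}
F\,E(A_{j+1}/p)\subseteq E(A_j/p),\qquad\Tr_{U_{j+1}/U_j}\hat E(pA_{j+1})\subseteq p\,\hat E(pA_j).
\end{equation}
Finally $a_p=0$ because $p\geq5$, so $F^2=-p$.

Suppose now that $\cP_\fp$ has corank one, and choose $c$ so that $T^c\cP_\fp$ is a line. Put $\beta_j=(\gamma-\gamma^{-1})^c\alpha_j\in E(K_j)$, and let $\bar\beta_j$ be its image in this line. The $\bar\beta_j$ generate the line, so $\bar\beta_n\neq0$ for some $n$. By (\ref{ptrace}),
\begin{equation}\label{betatrace}
\Tr_{K_{j+2}/K_{j+1}}\beta_{j+2}=-\beta_j ,
\end{equation}
and modulo $p$ this trace is a unit multiple of $T^{(p-1)p^{j+1}}$. Put $q=p^{n+3}$. Applying (\ref{betatrace}) twice shows that $\bar\beta_{n+2}\neq0$ and then that $T^{(p-1)q}\bar\beta_{n+4}\neq0$. Hence
$$\dim\Lb\,T^q\bar\beta_{n+4}>(p-2)q\geq q\geq\dim\Lb\,\bar\beta_{n+3}.$$
The submodules of a line form a chain, so $\bar\beta_{n+3}\in\Lb\,T^q\bar\beta_{n+4}$. We can therefore write
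$$\beta_{n+3}=(\gamma^q-1)y+pz\qquad\text{with }y,z\in E(U_{n+4}).$$

Map this equation to $E(A_{n+4}/p)$ and apply $F$. By (\ref{twofacts}), $Fy$ lies in $E(A_{n+3}/p)$ and so is fixed by $\gamma^q$. Lemma \ref{congruence} and (\ref{twofacts}) now give
$$\beta_{n+2}=F\beta_{n+3}=pFz=-F^3z\in E(A_{n+1}/p).$$
This means that $\beta_{n+2}\in E(U_{n+1})+\hat E(pA_{n+2})$. Taking the trace to $U_{n+1}$ and using (\ref{twofacts}) and (\ref{betatrace}), we find that $\beta_n\in pE(U_{n+1})$. Hence $\bar\beta_n=0$, a contradiction.
\end{proof}

\section{Proofs of Main Theorems}

We begin with a statement which holds whatever the reduction type at $p$ and the splitting of $p$ in $K$.

\begin{theorem}\label{core}
Assume $(*)$. Conjecture B holds if and only if $\cP_\fp$ is infinite for some $\fp\mid p$. If conjecture B fails, then $\corank\cP\leq1$.
\end{theorem}

\begin{proof}
Suppose that $\cR$ is infinite. By lemma \ref{lines} it contains a $\tau$-stable line $D$. By lemma \ref{bounds}(b) and corollary \ref{absorb}, $T^c\cP\subseteq D$ for some $c$, so $\corank\cP\leq1$. The elements of $D=T^{c_0}D$ vanish at each $\fp\mid p$, again by lemma \ref{bounds}(b). So $\cP_\fp$ is killed by $T^c$, and is therefore finite.

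Conversely, suppose that every $\cP_\fp$ is finite. By lemma \ref{bounds}(a), for large $c$ the elements of $T^c\cP$ vanish at all primes of $S_\infty$, so $T^c\cP\subseteq\cR$. Theorem \ref{cornut} shows that $T^c\cP$ is infinite. Hence so is $\cR$.
\end{proof}

The two theorems of the introduction now follow.

\begin{theorem}\label{main}
Assume $(*)$.
\begin{enumerate}[(a)]
\item For $p$ ordinary, conjecture B is equivalent to conjecture C(i).
\item For $p$ supersingular and split in $K$, conjectures A, B and C(ii) are equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{core} contains part (a). It also shows, in case (b), that each of A and C(ii) implies B.

Assume B in case (b). Then some $\cP_\fp$ is infinite, so it has corank at least two by proposition \ref{local}. As $\cP$ maps onto $\cP_\fp$, this proves A. By (\ref{ptrace}), each of $\cP_\fp^{\rm even}$ and $\cP_\fp^{\rm odd}$ is an increasing union of cyclic modules, and so has corank at most one. Their sum has corank at least two, so both are infinite. This proves C(ii).
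\end{proof}

\begin{theorem}
Assume $(*)$ and let $X=\Sel_{p^\infty}(E/K_\infty)^{\dual}$.
\begin{enumerate}[(a)]
\item For $p$ ordinary, $X$ has $\Lambda$-rank one and $\mu(X)=0$.
\item For $p$ supersingular and split in $K$, conjecture C(ii) implies that $X$ has $\Lambda$-rank two and $\mu(X)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $r=1$ in case (a) and $r=2$ in case (b). Theorems \ref{cornut} and \ref{main} give $\corank\cP\geq r$. We first show that $\corank\Sel_p(E/K_\infty)\leq r$.

In case (a), Mazur's control theorem (\cite{Mazur}; \cite{Greenberg} th.~4.1) says that the maps $\Sel_{p^\infty}(E/K_n)\to\Sel_{p^\infty}(E/K_\infty)^{\Gamma^{p^n}}$ have finite cokernels of bounded order. The quotient $(\Sel_p(E/K_\infty)\cap H_n)/\Sel_p(E/K_n)$ embeds in this cokernel, so it is killed by a power of $T$ independent of $n$. Thus corollary \ref{absorb} applies to every $\tau$-stable line in $\Sel_p(E/K_\infty)$. If the corank were at least two, lemma \ref{lines} would give two such lines with zero intersection. A power of $T$ would then kill $\cP$, contrary to theorem \ref{cornut}.

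In case (b), $\cR$ is finite by theorem \ref{main}. The field $K_n$ has $p^n$ complex places, so the global Euler characteristic formula and Poitou--Tate duality (\cite{NSW} 8.7.4 and 8.6.7) give
$$\dim H_n=2p^n+\dim H^2(G_S(K_n),E[p])\leq2p^n+\dim\cR+2\,\#S_\infty .$$
Indeed, the locally trivial part of this $H^2$ is dual to the locally trivial part of $H_n$, which lies in $\cR$, and each local $H^2$ has dimension at most $2$. Since $H_n=H[T^{p^n}]$, the whole of $H$ has corank at most two.

Now localize at the prime ideal $(p)$ of $\Lambda$. The ring $\Lambda_{(p)}$ is a discrete valuation ring with residue field $\Fp((T))$. The module $X/pX$ is dual to $\Sel_p(E/K_\infty)$, so by Nakayama's lemma $X$ is finitely generated and $X_{(p)}$ is generated by $r$ elements. The quotient $Y=(E(K_\infty)\otimes\Qp/\Zp)^{\dual}$ of $X$ has no $p$-torsion, and $Y/pY$ is dual to $E(K_\infty)/p\supseteq\cP$. So $Y_{(p)}$ is free of rank at least $r$. A module with $r$ generators and such a quotient is free of rank $r$. Hence $X_{(p)}\cong\Lambda_{(p)}^r$, which says that $X$ has rank $r$ and $\mu(X)=0$.
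\end{proof}

\end{document}
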